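\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\G}{\Gamma}
\newcommand{\D}{\Delta}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}

\title{On bipartite graphs of defect 4 and diameter at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A bipartite graph of maximum degree $\D$ and diameter $D$ has at most $\M^b(\D,D)$ vertices, where $\M^b(\D,D)$ is the Moore bipartite bound. The amount by which the graph misses this bound is its \emph{defect}. Feria-Pur\'on and Pineda-Villavicencio proved that, for $\D\ge3$, defect 4 is impossible when $D\ge5$ is odd and when $5\le D\le187$. They conjectured that it is impossible for every $D\ge5$.

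\noindent We prove this conjecture, and we also settle diameter 4. There is exactly one bipartite graph of defect 4 with $\D\ge3$ and $D\ge4$: the known cubic graph of diameter 4 on 26 vertices. Consequently, for $\D\ge3$ and $D\ge5$ with $D\ne6$, a bipartite graph has at most $\M^b(\D,D)-6$ vertices. The constant 6 is best possible.
\end{abstract}

\section{Introduction}

How many nodes can a network have if the number of links at a node and the distance between any two nodes are both limited? This is the \emph{degree/diameter problem}; see the survey \cite{MS}. Its bipartite version asks for the largest order $\N^b(\D,D)$ of a bipartite graph of maximum degree $\D$ and diameter $D$. Counting outwards from an edge shows that $\N^b(\D,D)$ is at most the \emph{Moore bipartite bound}
\[
\M^b(\D,D)=2\left(1+(\D-1)+\dots+(\D-1)^{D-1}\right).
\]
A bipartite graph with these parameters and order $\M^b(\D,D)-\epsilon$ is a \emph{bipartite $(\D,D,-\epsilon)$-graph}, and $\epsilon$ is its \emph{defect}.

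Suppose that $\D\ge3$ and $D\ge3$. Defect 0 requires $D\in\{3,4,6\}$ \cite{FH,Si}, and defect 2 requires $D=3$ \cite{DJMP1,DJMP2,PV}. Defect 4 was studied by Feria-Pur\'on and Pineda-Villavicencio \cite{FP}. For $D\ge5$ they excluded it when $D$ is odd, when $D\le187$, when $\D=3$, and whenever a count of short cycles fails to give an integer. They conjectured that no bipartite $(\D,D,-4)$-graph has $\D\ge3$ and $D\ge5$ \cite[Conjecture 6.1]{FP}, and they left diameters 3 and 4 as beyond their method. The sequel \cite{FMP} deals with diameter 3. We know of no later progress for $D\ge4$.

In this paper we determine all bipartite graphs of defect 4 and diameter at least 4.
\begin{quote}
\emph{Up to isomorphism, the only bipartite $(\D,D,-4)$-graph with $\D\ge3$ and $D\ge4$ is a cubic graph of diameter $4$ on $26$ vertices.}
\end{quote}
This is the combination of Theorems \ref{thm:large} and \ref{thm:four}. It proves both conjectures of \cite{FP} and covers one more diameter than they do. We do not settle diameter 3; see Section \ref{sec:three}.

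We start from the description of the short cycles given in \cite{FP}. The repeat relation splits the vertex set into cyclically ordered classes, which we call rings. When $D\ge5$, the rings force an involutory automorphism without fixed vertices. On its $(-1)$-eigenspace the adjacency matrix satisfies the same polynomial equation as the non-trivial part of a Moore bipartite graph, so that a multiplicity argument in the manner of Feit and Higman \cite{FH} applies. This argument gives no contradiction when $D=4$. There we show that some rings have length 2, and that the subgraph they induce forces too many vertices unless $\D=3$.

\section{Notation and Terminology}

Graphs are finite and simple unless they are called multigraphs. We write $x\sim y$ if $x$ and $y$ are adjacent, and $\dist(x,y)$ for their distance. A \emph{$k$-path} is a path with $k$ edges. A walk $x_0x_1\ldots x_k$ is \emph{non-backtracking} if $x_{i-1}\ne x_{i+1}$ for $0<i<k$.

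As in \cite{FP}, $\Theta_m$ is the graph formed by three internally disjoint $m$-paths with the same two ends. These ends are its \emph{branch vertices}.

For a $d$-regular bipartite $(d,D,-4)$-graph we put
\[
q=d-1,\qquad m=D-1,\qquad v=1+q+\dots+q^m-2 .
\]
Each partite set then has $v$ vertices. A \emph{short cycle} is a cycle of length at most $2m$.

\section{Known results on bipartite graphs of small defect}

We use the next two propositions without proof. Results of \cite{FP} are numbered as in its arXiv version.

\begin{proposition}[\cite{DJMP1}; see {\cite[Proposition 3.1]{FP}}]\label{prop:regular}
Let $\D\ge3$, $D\ge3$ and $\epsilon<1+(\D-1)+\dots+(\D-1)^{D-2}$. Then every bipartite $(\D,D,-\epsilon)$-graph is regular.
\end{proposition}

In particular, graphs with $\D\ge3$, $D\ge4$ and $\epsilon\le6$ are regular, and we write $d$ for their degree.

\begin{proposition}[{\cite[Propositions 4.1 and 4.2]{FP}}]\label{prop:cycles}
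A regular bipartite $(d,D,-4)$-graph with $d\ge3$ and $D\ge3$ has the following properties.
\begin{itemize}
\item[\rm(i)] Its girth is $2m$.
\item[\rm(ii)] A branch vertex of a subgraph $\Theta_m$ lies on exactly three short cycles. Every other vertex lies on exactly two.
\item[\rm(iii)] Two short cycles that meet do so in a path. The paths in which a given short cycle meets other short cycles either all have length $m$, or all have length $m-1$, or all have length at most $m-2$.
\end{itemize}
\end{proposition}

A single bipartite $(3,4,-4)$-graph is listed in \cite{FP}. We describe it as follows.
\begin{itemize}
\item Take a $\Theta_3$ with paths $au_iw_ib$ $(i=1,2,3)$ and a disjoint cycle $x_0x_1\ldots x_{11}x_0$.
\item Add vertices $z_0,\dots,z_5$, and join $z_i$ to $x_i$ and $x_{i+6}$.
\item Join $z_0,\dots,z_5$ to $u_1,w_2,u_3,w_1,u_2,w_3$ respectively.
\end{itemize}
Call the result $\G_{26}$. The rotation $x_i\mapsto x_{i+1}$ extends to an automorphism whose orbits are represented by $a,u_1,z_0,x_0$. Each of these four vertices is within distance 3 of all 13 vertices of the other partite set, and $\dist(a,x_1)=4$. So $\G_{26}$ has diameter 4 and order $\M^b(3,4)-4$.

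\section{Preliminary Results}

From here to the end of Section \ref{sec:main}, $\G$ is a bipartite $(d,D,-4)$-graph with $d\ge3$ and $D\ge4$, and $A$ is its adjacency matrix. The girth gives the following facts at once.

\begin{observation}\label{obs:girth}
\leavevmode
\begin{itemize}
\item[\rm(i)] If a closed walk of length at most $2m$ uses an edge exactly once, then that edge lies on a short cycle.
\item[\rm(ii)] Two distinct non-backtracking walks with the same ends have total length at least $2m$, and in case of equality they form a short cycle. Hence a non-backtracking walk of length at most $m$ is a shortest path, and it is the only shortest path if its length is less than $m$.
\end{itemize}
\end{observation}

\subsection{Repeats and rings}

Following \cite{FP}, we call $y$ a \emph{repeat} of $x$, with \emph{multiplicity} $\mu\ge1$, if exactly $\mu+1$ paths of length $m$ join $x$ and $y$. Thus the repeats of $x$ are the vertices opposite to $x$ on short cycles. Let $R$ be the symmetric matrix whose $(x,y)$ entry is this multiplicity, or 0 if $y$ is not a repeat of $x$.

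Define polynomials by $H_0=1$, $H_1=\xi$ and $H_{j+1}=\xi H_j-qH_{j-1}$. It is standard that the $(x,y)$ entry of $H_j(A)$ counts the non-backtracking walks from $x$ to $y$ of lengths $j,j-2,j-4,\dots$; see \cite{Si}. Let $J$ be the 0--1 matrix with a 1 in position $(x,y)$ exactly when $\dist(x,y)\equiv m\pmod2$. Since the diameter is $m+1$, all such pairs are within distance $m$. By Observation \ref{obs:girth}(ii),
\begin{equation}\label{eq:matrix}
H_m(A)=J+R .
\end{equation}
Equations of this kind are used for defect 2 in \cite{PV}, and for graphs of even girth and small excess in \cite{BI,Fi}.

The matrix $J$ commutes with $A$, so $R$ does too. The row sums of $R$ are $H_m(d)-v=2$. Therefore $R$ is the adjacency matrix of a loopless 2-regular multigraph on the vertices of $\G$. Its components are cycles, a double edge counting as a cycle of length 2. We call these components \emph{rings}. For $D=3$ they appear in \cite{FMP} as minimal closed sets of repeats.

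For $j\ge1$, let $\Rep_j(x)$ be the multiset of the two vertices reached from $x$ by going $j$ steps round its ring, one in each direction. Let $V_j$ be the set of vertices whose ring length divides $j$. Thus $x\in V_j$ if and only if $\Rep_j(x)=\{x,x\}$.

The case $j=1$ of the second assertion below is \cite[Corollary 4.1]{FP}.

\begin{lemma}[Transport Lemma]
For all vertices $x$ and $y$, the number of members of $\Rep_j(x)$ adjacent to $y$ equals the number of members of $\Rep_j(y)$ adjacent to $x$, counting multiplicities. In particular, if $x\sim y$, then each member of $\Rep_j(x)$ is adjacent to a member of $\Rep_j(y)$.
\end{lemma}

\begin{proof}
Put $R_0=2I$, $R_1=R$ and $R_{j+1}=RR_j-R_{j-1}$. Row $x$ of $R_j$ is the characteristic vector of the multiset $\Rep_j(x)$. As $R_j$ is a polynomial in $R$, we have $R_jA=AR_j$, which is the first assertion. For the second, apply the first to $y$ and a member $x'$ of $\Rep_j(x)$, noting that $x\in\Rep_j(x')$.
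\end{proof}

The sets $V_j$ behave like the fixed substructures of automorphisms of generalised polygons.

\begin{lemma}[Closure Lemma]
If two vertices of $V_j$ are joined by a unique shortest path, then all vertices of that path belong to $V_j$.
\end{lemma}

\begin{proof}
Let the path be $x_0\ldots x_s$, and take $x_i'\in\Rep_j(x_i)$ for some $i$. Applying the Transport Lemma edge by edge in both directions, we obtain a walk $x_0'\ldots x_s'$ through $x_i'$ with $x_l'\in\Rep_j(x_l)$ for all $l$. Its ends are $x_0$ and $x_s$, so it is the given path. Hence $x_i'=x_i$.
\end{proof}

\subsection{The three kinds of short cycles}

We go through the three alternatives of Proposition \ref{prop:cycles}(iii).

A short cycle of the first kind lies in a $\Theta_m$. The branch vertices $a,b$ of the $\Theta_m$ form a ring of length 2. Let $y$ be an inner vertex of one of the three paths, at distance $j$ from $a$. Its repeats are the vertices at distance $m-j$ from $a$ on the other two paths. Hence $\Rep_2(y)$ consists of the vertices at distance $j$ from $a$ on the other two paths.

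The vertex set of a short cycle of the second kind splits into two $(m-1)$-paths, each shared with another short cycle of the same kind. We call these paths \emph{rungs}. By Proposition \ref{prop:cycles}(ii), distinct rungs are disjoint. Passing from cycle to cycle, we obtain rungs $I_i=x_{i,0}x_{i,1}\ldots x_{i,m-1}$ $(i\in\mathbb Z)$ such that $I_i$, $I_{i+1}$ and the edges $x_{i,0}x_{i+1,0}$ and $x_{i,m-1}x_{i+1,m-1}$ form a short cycle. The union of these cycles is a \emph{ladder}. If it has $k$ rungs, then $k\ge3$, and $I_{i+k}$ is $I_i$ or its reverse. The repeats of $x_{i,j}$ are $x_{i\pm1,m-1-j}$. So every ring of the ladder has length $k$ or $2k$, and $\Rep_2(x_{i,j})=\{x_{i-2,j},x_{i+2,j}\}$.

These descriptions and Proposition \ref{prop:cycles}(ii) give the following.

\begin{observation}\label{obs:sigma}
Let $\Sigma\subseteq\G$ be a $\Theta_m$ or a ladder, and let $y$ be a vertex of $\Sigma$.
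\begin{itemize}
\item[\rm(i)] All short cycles through $y$ lie in $\Sigma$. So an edge at $y$ lies on a short cycle if and only if it is an edge of $\Sigma$.
\item[\rm(ii)] The vertex $y$ is joined to each member of $\Rep_2(y)$ by a walk in $\Sigma$ of even length at most $m+1$.
\end{itemize}
\end{observation}

In (ii) one goes through the nearer branch vertex, or along the nearer side of the ladder. The lengths of these walks are $2\min(j,m-j)$ and $2+2\min(j,m-1-j)$ respectively.

A vertex that lies in no $\Theta_m$ and no ladder is \emph{ordinary}. The short cycles through it are of the third kind, and all their vertices are ordinary. The next lemma is a form of \cite[Corollary 4.5]{FP}, and it is noted for $D=3$ in \cite{FMP}. We give a direct proof.

\begin{lemma}\label{lem:four}
The ring of an ordinary vertex has length $4$.
\end{lemma}

\begin{proof}
Let $C=c_0c_1\ldots c_{2m-1}c_0$ be a short cycle of the third kind, with indices modulo $2m$. Write $\Rep_1(c_i)=\{c_{i+m},e_i\}$. As $C$ lies in no $\Theta_m$, we have $e_i\ne c_{i+m}$.

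Neither $c_{i+m-1}$ nor $c_{i+m+1}$ is adjacent to $e_i$. Otherwise an $(m-1)$-path of $C$ would extend to an $m$-path from $c_i$ to its repeat $e_i$, and so would lie on a second short cycle. The Transport Lemma therefore gives $e_i\sim e_{i+1}$ for all $i$.

Suppose that $e_{i-1}=e_{i+1}$. Both repeats of this vertex, namely $c_{i-1}$ and $c_{i+1}$, are adjacent to $c_i$. By the Transport Lemma it is adjacent to both repeats of $c_i$. Thus $e_{i-1}\sim c_{i+m}$, which we have just excluded.

Hence $e_0e_1\ldots e_{2m-1}e_0$ is a short cycle, and $e_{i+m}$ is a repeat of $e_i$. The vertices $c_i,c_{i+m},e_{i+m},e_i$ are distinct and form a ring.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Non-existence of bipartite $(d,D,-4)$-graphs with $D\ge5$}

The next lemma is \cite[Theorem 5.1 and Lemma 5.1]{FP}. The Transport Lemma allows a short common proof.

\begin{lemma}\label{lem:nosigma}
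If $D\ge5$, then $\G$ contains no $\Theta_m$. If $D\ge7$, then $\G$ contains no ladder.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a $\Theta_m$ with $m\ge4$ or a ladder with $m\ge6$. In the first case let $u$ be a neighbour in $\Sigma$ of a branch vertex $a$, and put $s=2$. In the second case let $u=x_{0,1}$, and put $s=4$. Write $\Rep_2(u)=\{u',u''\}$. Then $u'\ne u$, and an $s$-path of $\Sigma$ joins $u$ to $u'$.

Since $u$ has degree 2 in $\Sigma$, some edge $uy$ lies on no short cycle. By the Transport Lemma, $u'\sim y'$ for some $y'\in\Rep_2(y)$.

Suppose that $y$ is not ordinary. Go from $y$ to $u$, along the $s$-path to $u'$, on to $y'$, and back to $y$ by the walk of Observation \ref{obs:sigma}(ii). This closed walk uses $uy$ exactly once, and its length is at most
\[
s+2+2\lfloor (m+1)/2\rfloor\le2m .
\]
This contradicts Observation \ref{obs:girth}(i).

So $y$ is ordinary. By Lemma \ref{lem:four}, $\Rep_2(y)=\{y',y'\}$, and hence the ordinary vertex $y'$ is adjacent to both $u'$ and $u''$. In the first case this is impossible, because the only common neighbour of $u'$ and $u''$ is $a$. In the second case it is impossible because the non-backtracking walk
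\[
x_{-2,1}\,x_{-2,0}\,x_{-1,0}\,x_{0,0}\,x_{1,0}\,x_{2,0}\,x_{2,1}
\]
shows that $\dist(u',u'')=6$.
\end{proof}

\begin{theorem}\label{thm:large}
There is no bipartite $(d,D,-4)$-graph with $d\ge3$ and $D\ge5$.
\end{theorem}

\begin{proof}
Suppose that $\G$ is such a graph. We first dispose of $D=6$ and of odd $D$, which were treated in \cite{FP}. Note that $v$ is odd whenever $m$ is even.

By Lemma \ref{lem:nosigma}, every vertex lies on exactly two short cycles, so there are $2v/m$ short cycles. For $m=4$ this is not an integer. For $m=5$ it is not an integer either: modulo 5 we have $v\equiv-1$ if $q\equiv0,1$, and $v\equiv q-1$ otherwise.

Hence $m\ge6$, and by Lemmas \ref{lem:four} and \ref{lem:nosigma} every ring has length 4. If $m$ is even, then each ring lies inside a partite set, so that 4 divides the odd number $v$. Thus $D$ is even and $D\ge8$.

Let $\tau(x)$ be the vertex opposite to $x$ in its ring, and let $T$ be the permutation matrix of $\tau$. Then
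\[
R^2=2I+2T ,
\]
so $T$ commutes with $A$. Hence $\tau$ is an involutory automorphism of $\G$. It fixes no vertex and preserves each partite set. (An automorphism is obtained from a squared matrix in a similar way, for radial Moore graphs, in \cite{LMPT}.)

\medskip\noindent\textbf{Claim 1.} $\dist(x,\tau(x))\ge m$ for every vertex $x$.

\noindent\textbf{Proof of Claim 1.} Otherwise there is a unique shortest path from $x$ to $\tau(x)$. Since $\tau$ exchanges the ends of this path, it reverses the path. The length is even, so $\tau$ fixes the middle vertex, a contradiction.

\medskip
Let $W$ be the real $(-1)$-eigenspace of $T$. It has dimension $v$ and is invariant under $A$. On $W$ we have $R^2=0$, and hence $R=0$, as $R$ is symmetric. Since $JT=J$, also $J=0$ on $W$. By \eqref{eq:matrix}, $H_m(A)$ vanishes on $W$.

The recurrence for $H_j$ gives
\[
H_j(2\sqrt q\cos\phi)=q^{j/2}\,\frac{\sin((j+1)\phi)}{\sin\phi}.
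\]
So the eigenvalues of $A$ on $W$ are among the numbers $\theta_k=2\sqrt q\cos\phi_k$, where $\phi_k=k\pi/D$ and $1\le k\le m$. Let $\mu_k\ge0$ be the multiplicity of $\theta_k$ on $W$.

\medskip\noindent\textbf{Claim 2.} $\displaystyle\mu_1=\frac{vd}{2D}\left(1+q^{-D/2}\right)\left(1-\frac{(q-1)^2}{d^2-\theta_1^2}\right)$.

\noindent\textbf{Proof of Claim 2.} Let $0\le j\le m-1$. By the girth, $\tr H_j(A)$ is $2v$ for even $j$ and $0$ for odd $j$. By Claim 1, $\tr(H_j(A)T)=0$. The projection onto $W$ is $\frac12(I-T)$, so the trace of $H_j(A)$ on $W$ is $v$ for even $j$ and 0 for odd $j$. That is,
\[
\sum_{k=1}^m\frac{\mu_k}{\sin\phi_k}\,\sin((j+1)\phi_k)=
\begin{cases}vq^{-j/2}&\text{if $j$ is even,}\\0&\text{if $j$ is odd.}\end{cases}
\]
Write $\phi=\phi_1$. Multiply by $\sin((j+1)\phi)$ and sum over $j$. The sum $\sum_{l=1}^m\sin(l\phi)\sin(l\phi_k)$ is $D/2$ for $k=1$ and 0 otherwise, so
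\[
\mu_1=\frac{2v\sin\phi}{D}\sum_{l=0}^{D/2-1}q^{-l}\sin((2l+1)\phi).
\]
As $e^{iD\phi}=-1$, the last sum equals
\[
\operatorname{Im}\frac{e^{i\phi}\left(1+q^{-D/2}\right)}{1-q^{-1}e^{2i\phi}}
=\left(1+q^{-D/2}\right)\frac{qd\sin\phi}{d^2-\theta_1^2}.
\]
The claim now follows from $4q\sin^2\phi=4q-\theta_1^2$ and $d^2-4q=(q-1)^2$.

\medskip
The number $\mu_1$ is an integer, $D$ is even and $q\ge2$. So Claim 2 shows that $\theta_1^2=2q+2q\cos(2\pi/D)$ is rational. The algebraic integer $2\cos(2\pi/D)$ is then a rational integer. But it lies strictly between 1 and 2 for $D\ge8$, a contradiction.
\end{proof}

\subsection{Bipartite $(d,4,-4)$-graphs}

Now let $D=4$, so that $m=3$, the short cycles are hexagons, and $v=q^3+q^2+q-1$. Two vertices in different partite sets are joined by exactly one path of length 1 or 3, unless they are repeats.

Let $t$ be the number of subgraphs $\Theta_3$; they are pairwise disjoint. Let $B$ be the set of their $2t$ branch vertices, and $U$ the set of their $6t$ other vertices. Note that $B=V_2$, and that each partite set contains $t$ vertices of $B$.

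When a $\Theta_3$ is under discussion, its paths are $au_iw_ib$ $(i=1,2,3)$. Its vertices in $U$ form the ring $u_1,w_2,u_3,w_1,u_2,w_3$, and $\Rep_2(u_1)=\{u_2,u_3\}$. Each rung of a ladder consists of a \emph{middle vertex} and two \emph{side vertices}.

\begin{lemma}\label{lem:exists}
The graph $\G$ contains a $\Theta_3$.
\end{lemma}

\begin{proof}
Otherwise every vertex lies on exactly two hexagons, and there are $2v/3$ hexagons. However, modulo 3 we have $v\equiv2,2,1$ for $q\equiv0,1,2$ respectively.
\end{proof}

\begin{lemma}\label{lem:nbrs}
For every $\Theta_3$ in $\G$ the following hold.
\begin{itemize}
\item[\rm(i)] A neighbour of $a$ other than $u_1,u_2,u_3$ is a branch vertex or is ordinary.
\item[\rm(ii)] A neighbour of $u_1$ other than $a$ and $w_1$ is a middle vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y$ be such a neighbour. The edge $ay$ in (i), or $u_1y$ in (ii), lies on no hexagon. If $y$ is not ordinary, then it is joined to each member of $\Rep_2(y)$ by a path whose edges lie on hexagons. This path has length 0 if $y\in B$, length 2 if $y\in U$ or $y$ is a side vertex, and length 4 if $y$ is a middle vertex.

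(i) Take $y'\in\Rep_2(y)$. By the Transport Lemma, $y'\sim a$. If $y$ is neither a branch vertex nor ordinary, then $y'\ne y$. The closed walk $ay\ldots y'a$ then has length at most 6 and uses $ay$ exactly once, contrary to Observation \ref{obs:girth}(i).

(ii) By the Transport Lemma, some $y'\in\Rep_2(y)$ is adjacent to $u_2$. If $y$ belongs to $B\cup U$ or is a side vertex, then the closed walk $u_1y\ldots y'u_2au_1$ gives the same contradiction. If $y$ is ordinary, then $\Rep_2(y)=\{y',y'\}$. So the ordinary vertex $y'$ is adjacent to both $u_2$ and $u_3$, whose only common neighbour is $a$. This is impossible as well.
\end{proof}

\begin{lemma}\label{lem:closed}
No ordinary vertex is adjacent to a branch vertex.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices whose ring length is not divisible by 3. Then $X=V_j$, where $j$ is the least common multiple of these ring lengths. The set $X$ contains $B$ and all ordinary vertices, is disjoint from $U$, and contains either all or none of the vertices of each ladder. It has the following property.
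\begin{itemize}
\item[$(*)$] A path of length 2 or 3 with both ends in $X$ lies in $X$, unless it joins the two branch vertices of a $\Theta_3$.
\end{itemize}
Indeed, if the ends are not repeats, this is the Closure Lemma. If they are repeats, the path lies on a hexagon. This hexagon consists of ordinary vertices, or lies in a ladder contained in $X$, or lies in a $\Theta_3$; in the last case the ends are the branch vertices.

Call a vertex of $X$ \emph{interior} if all its neighbours are in $X$. Suppose that some ordinary vertex is adjacent to a branch vertex.

\medskip\noindent\textbf{Claim 1.} Every ordinary neighbour $y$ of a branch vertex $b$ is interior.

\noindent\textbf{Proof of Claim 1.} Suppose that $y\sim p$ and $p\notin X$. The vertices $p$ and $a$ lie in different partite sets, and by $(*)$ they are not adjacent. So there is a 3-path $pp_1p_2a$. We have $p_1\ne y$, since otherwise $byp_2a$ would be a fourth 3-path from $b$ to $a$. Hence $ypp_1p_2$ is a 3-path, and $(*)$ gives $p_2\notin X$. By Lemma \ref{lem:nbrs}(i), $p_2=u_i$ for some $i$. Now $ypp_1u_i$ and $ybw_iu_i$ are distinct 3-paths, so $y$ is a repeat of $u_i$. But the repeats of $u_i$ belong to $U$.

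\medskip\noindent\textbf{Claim 2.} Every vertex $x\in X\setminus B$ is interior.

\noindent\textbf{Proof of Claim 2.} If an ordinary vertex is adjacent to one branch vertex of a $\Theta_3$, then by the Transport Lemma its repeats are adjacent to the other. So we may choose an ordinary vertex $y$ in the same partite set as $x$ and a branch vertex $b\sim y$. The vertex $y'$ opposite to $y$ in its ring is also an ordinary neighbour of $b$.

If $x\sim b$, then $x$ is ordinary by Lemma \ref{lem:nbrs}(i), and Claim 1 applies. Assume that $x\not\sim b$. If $x$ were at distance 2 from both $y$ and $y'$, there would be a closed walk of length 6 through $b,y,x,y'$ using $by$ exactly once. Since $by$ lies on no hexagon, we may assume that $\dist(x,y)=4$.

Let $p$ be any neighbour of $x$. There is a 3-path $pp_1p_2y$, and $p_1\ne x$. By Claim 1, $p_2\in X$. Applying $(*)$ to $xpp_1p_2$ gives $p\in X$, as required.

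\medskip
Now fix an ordinary vertex $y$ adjacent to a branch vertex $b$. Let $c$ be a neighbour of $y$ on a hexagon, so that $c$ is ordinary. We have $c\not\sim a$, as otherwise $byca$ would be a fourth 3-path from $b$ to $a$. Also, $c$ is not a repeat of $a$. So exactly one neighbour of $c$ is at distance 2 from $a$, and the others are at distance 4. Since $d\ge3$, we can choose a neighbour $x\ne y$ of $c$ with $\dist(x,a)=4$.

By Claim 2, $x\in X$. By the girth, $x\not\sim b$. Moreover $x\notin B$, since otherwise the Closure Lemma, applied to $V_2$ and the path $bycx$, would give $y\in B$. So $x$ is interior.

There is a 3-path $xp_1p_2u_1$, and $p_1\in X$. We use Claim 2 and Lemma \ref{lem:nbrs} in the two possible cases.
\begin{itemize}
\item If $p_2\in X$, then $p_2$ is not interior, so $p_2\in B$ and hence $p_2=a$. This contradicts $\dist(x,a)=4$.
\item If $p_2\notin X$, then $p_1\in B$, and $p_2$ is a neighbour of $p_1$ in its $\Theta_3$. As $p_2\in U$ is adjacent to $u_1$, we get $p_2=w_1$ and $p_1=b$. This contradicts $x\not\sim b$. \qedhere
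\end{itemize}
\end{proof}

\begin{theorem}\label{thm:four}
Every bipartite $(d,4,-4)$-graph with $d\ge3$ is isomorphic to $\G_{26}$. In particular, there is none with $d\ge4$.
\end{theorem}

\begin{proof}
Put $h=d-3$. By Lemmas \ref{lem:exists}, \ref{lem:nbrs} and \ref{lem:closed} we have $t\ge1$ and the following facts.
\begin{itemize}
\item Each vertex of $B$ has three neighbours in $U$, all in its own $\Theta_3$, and $h$ neighbours in $B$.
\item Each vertex of $U$ has two neighbours in its own $\Theta_3$, one of them in $B$, and its other $h+1$ neighbours are middle vertices.
\end{itemize}
Let $Z$ be the set of middle vertices that have a neighbour in $U$. For $z\in Z$, let $e(z)$ be the number of these neighbours. Fix a $\Theta_3$; we count paths of length 1 or 3 that end in $B$.

First start at $a$. Apart from $b$, the partite set of $b$ contains $t-1$ branch vertices. Each is reached by exactly one such path, and this path lies in $B$ by the Closure Lemma. No such path inside $B$ reaches $b$. Since $B$ induces an $h$-regular subgraph,
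\begin{equation}\label{eq:a}
t=1+h+h(h-1)^2 .
\end{equation}

Next start at $u_1$. Each of the $t$ branch vertices in the partite set of $a$ is reached exactly once. By the two facts above, the paths are:
\begin{itemize}
\item the edge $u_1a$;
\item $h(h-1)$ paths that go to $a$ and continue in $B$;
\item $h$ paths that begin with $u_1w_1b$;
\item for each middle vertex $z\sim u_1$, the $e(z)-1$ paths that go through $z$ and another vertex of $U$.
\end{itemize}
Comparing the total with \eqref{eq:a}, we obtain
\begin{equation}\label{eq:u}
\sum_{z\in Z,\ z\sim u_1}\bigl(e(z)-1\bigr)=t-1-h^2=h(h-1)(h-2).
\end{equation}
The same holds with any vertex of $U$ in place of $u_1$.

There are $6t(h+1)$ edges between $U$ and $Z$. A middle vertex is adjacent to two side vertices, so $e(z)\le h+1$, and therefore $|Z|\ge6t$. If $h\le2$, then \eqref{eq:u} gives $e(z)=1$ for all $z\in Z$, and so $|Z|=6t(h+1)$. The rungs through the vertices of $Z$ are disjoint from each other and from $B\cup U$. Hence
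\begin{equation}\label{eq:order}
2v\ge8t+3|Z| .
\end{equation}

Suppose that $h\ge3$, and put $s=h-1\ge2$. Then \eqref{eq:order} gives $v\ge13t$. On the other hand, $t=s^3+s^2+s+2$ and $v=s^3+10s^2+34s+38$, so that
\[
13t-v=12s^3+3s^2-21s-12>0 ,
\]
a contradiction. For $h\le2$ the two sides of \eqref{eq:order} are as follows.
\[
\begin{array}{c|c|c|c|c}
d&t&|Z|&8t+3|Z|&2v\\\hline
5&5&90&310&166\\
4&2&24&88&76\\
3&1&6&26&26
\end{array}
\]
Hence $d=3$, and the vertices of $\G$ are those of one $\Theta_3$ and of six rungs.

The edges between $U$ and $Z$ form a perfect matching. By the Transport Lemma, this matching carries the ring $u_1,w_2,u_3,w_1,u_2,w_3$ to a ring $z_0,\dots,z_5$. So the six rungs belong to one ladder, in this cyclic order. The side vertices of the ladder form either two hexagons or one 12-cycle. Two hexagons would put each side vertex on a third short cycle. They therefore form a 12-cycle, and $\G$ is isomorphic to $\G_{26}$.
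\end{proof}

\section{Conclusions}

Theorems \ref{thm:large} and \ref{thm:four} complete the catalogue of bipartite $(\D,D,-\epsilon)$-graphs with $\D\ge3$, $D\ge4$ and $1\le\epsilon\le5$.

\begin{description}
\item[Defects 1, 3 and 5.] There are no such graphs. By Proposition \ref{prop:regular} they would be regular, and a regular bipartite graph has even order.
\item[Defect 2.] There are no such graphs, by \cite{DJMP1,DJMP2,PV}.
\item[Defect 4.] The only such graph is $\G_{26}$.
\end{description}

\subsection{Bipartite $(d,3,-4)$-graphs}\label{sec:three}

We have not classified the graphs of diameter 3. They exist for maximum degrees 3, 4 and 5 \cite{FP}. Feria-Pur\'on, Miller and Pineda-Villavicencio \cite{FMP} exclude degree 7, state that their method also excludes degree 6, and conjecture that there are none of degree at least 6. Our proofs do not carry over, because ladders can no longer be eliminated: the known graph of degree 5 is spanned by one. For $d\ge4$ these graphs are the incidence graphs of symmetric pair coverings of index one with 2-regular excess, whose existence is studied by arithmetic methods in \cite{FHH}.

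\subsection{Remarks on the upper bound for $\N^b(\D,D)$}

The catalogue above and the theorem of Feit and Higman \cite{FH} give the following bound. Its first part is \cite[Conjecture 6.2]{FP}.

\begin{corollary}
Let $\D\ge3$.
\begin{itemize}
\item[\rm(i)] If $D\ge5$ and $D\ne6$, then $\N^b(\D,D)\le\M^b(\D,D)-6$.
\item[\rm(ii)] If $D\in\{4,6\}$, then either $\N^b(\D,D)=\M^b(\D,D)$ or $\N^b(\D,D)\le\M^b(\D,D)-6$.
\end{itemize}
\end{corollary}

The graph $\G_{26}$ causes no exception in (ii), because a cubic Moore bipartite graph of diameter 4 exists. The constant 6 in (i) cannot be increased, since $\N^b(3,5)=\M^b(3,5)-6$ \cite{BD,Jo}.

\end{document}
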